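\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{Exact thermal rounding law for the depinning of periodic elastic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pacs{64.60.Ht}{Dynamic critical phenomena}
\pacs{71.45.Lr}{Charge-density-wave systems}
\pacs{05.70.Ln}{Nonequilibrium and irreversible thermodynamics}

\abstract{
We solve the thermal rounding of the depinning transition for an elastic system in a periodic potential with random phases. We prove that in the critical region a small temperature only shifts the force, $F(v,T)\simeq F(v,0)-[\Theta\ln(1/v)]^{1/\alpha}$, where $\alpha$ is the barrier exponent and $\Theta\propto T$ is explicit. The law holds in every dimension and at every pinning strength, for Langevin dynamics in parabolic wells and for Arrhenius hopping between narrow wells. It fixes the amplitude of the rounding and its scaling function, and it relates the thermal and $T=0$ configurations site by site. For hopping in two dimensions it gives the thermal exponent $\psi=5/(8\alpha)$ with no scaling hypothesis. We compare with previous estimates and scaling forms, and explain why the non-periodic case is not covered.}

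\begin{document}

\maketitle

Charge density waves~\cite{gruner}, vortex lattices~\cite{blatter} and magnetic domain walls~\cite{lemerle} are all elastic objects held in place by impurities. The first two are periodic, while the last is an isolated interface. In each case the basic measurement is the velocity $v$ produced by a force $F$.

At zero temperature motion starts at a threshold $F_c$, with $v\sim(F-F_c)^\beta$. Thermal activation rounds this singularity, and the analogy with critical phenomena suggests $v\sim T^\psi$ at $F=F_c$~\cite{fisher}. Three questions follow. What is $\psi$? What is the shape of the rounded curve? Is the moving system the same as a $T=0$ system of equal velocity?

In finite dimensions, and with disorder, these questions have been approached by simulations and scaling arguments. Middleton~\cite{middleton} argued for charge density waves that a hop over a small barrier acts like an increase of the force. If barriers vanish with exponent $\alpha$, this gives $\psi=\beta/\alpha$. Bustingorry, Kolton and Giamarchi~\cite{bkg} measured $\psi=0.15\pm0.01$ for a string in a non-periodic medium, and found the large-scale geometry to depend only on the velocity. Purrello {\it et al.}~\cite{purrello} later found that ordinary scaling fails for Arrhenius hopping, and proposed a heuristic form with logarithmic corrections. Logarithms also appear without disorder~\cite{koltonjagla}, and the length scales of thermal creep are still being studied numerically~\cite{russo}. To our knowledge, neither the amplitude nor the scaling function of the rounding has been derived for a disordered system in finite dimension.

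In this paper we derive both for periodic systems. The difficulty is that an avalanche may have to wait for many thermal hops in succession, so that short waiting times could add up to a long one. We represent the sliding state exactly by a random forest whose edges carry delays. Thermal hops then become rare slow edges, which can be counted.

We consider a periodic cubic lattice of $N=L^d$ sites, $L\ge3$. Site $j$ has wells at $\phi_j+\mathbb{Z}$, with independent phases $\phi_j$ uniform in $[0,1)$, and $a_j(t)$ is the position of the well it occupies. The system is pulled at velocity $v$ through weak springs of stiffness $m^2$. We treat two dynamics together.

The first is the Langevin equation in parabolic wells,
\begin{align}
\partial_tu_j={}&c\nabla^2u_j-k(u_j-a_j)\nonumber\\
&+m^2[v(t+1/\kappa)-u_j]+\eta_j .\label{eq:lang}
\end{align}
Here $a_j$ is the well nearest to $u_j$, the noise has $\langle\eta_j(t)\eta_l(t')\rangle=2T\delta_{jl}\delta(t-t')$, and $\kappa=k+m^2$. The constant $1/\kappa$ only fixes the origin of time. Integrating the linear part gives $u_j=y_j+\chi_j$, with
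\begin{equation}
y_j(t)=\sum_l\int_0^\infty\!\rho_{jl}(s)\,a_l(t-s)\,ds+qvt ,\label{eq:y}
\end{equation}
$q=m^2/\kappa$ and $\rho(s)=k\,e^{s(c\nabla^2-\kappa)}$. The stationary Gaussian field $\chi$ is independent of the phases and has variance
\begin{equation}
\sigma^2=T\,[(\kappa-c\nabla^2)^{-1}]_{00}.
\end{equation}
The site lies beyond the well $w$ exactly when $y_j+\chi_j\ge w+b$, with $b=1/2$. For this model we set $\alpha=2$ and $\Theta=2\sigma^2$.

The second is a periodic, continuous-time version of the hopping model of ref.~\cite{purrello}. The wells are narrow, and a site that escapes slides forward to the next one in unit time. The force on a trapped site is then $\kappa(y_j-a_j)$, with $y_j$ given by eq.~(\ref{eq:y}), $\kappa=2dc+m^2$, $q=m^2/\kappa$, and $\rho_{jl}(s)=c/\kappa$ for nearest neighbors and $0<s<1$. Let $x=a_j+b-y_j$ be the distance to a threshold $b$. The site escapes at once if $x\le0$, and otherwise at rate $e^{-x^\alpha/T}$, with $\alpha\ge1$. Smooth wells correspond to $\alpha=3/2$. Equivalently, the site escapes when $y_j+\chi_j\ge a_j+b$, where $\chi_j$ vanishes except at Poisson times of unit rate, at which ${\rm Prob}(\chi_j>x)=e^{-x^\alpha/T}$. For this model we set $\Theta=T$.

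In both models $\rho$ is bounded, nonnegative, symmetric and translation invariant, and decays exponentially in time and distance. We write $R_{jl}(s)=\int_0^s\rho_{jl}$ and $p_{jl}=R_{jl}(\infty)$, so that $\sum_lp_{jl}=1-q$. In the steady state $a_j(t)-vt$ is a stationary process, which is $o(|t|)$ as $t\to-\infty$. We define
\begin{equation}
F(v,T)=q\,\langle vt-a_j(t)\rangle ,
\end{equation}
where the average is over phases and noise. Averaging eq.~(\ref{eq:y}) shows that this is the mean spring force, in units of $k$ for the first model and of $\kappa$ for the second, up to a term $O(qv)$ that will be irrelevant. At $T=0$ we write $F(v,0)=F_c+W(v)$, where $F_c$ is the limit $v\to0$ at the same $L$ and $q$.

We can now state the main result. Fix the model, a number $\delta>0$, and exponents $0<A_1<A_2$. Let $T\to0$ with
\begin{equation}
T^{A_2}\le v\le T^{A_1},\qquad q=T^{1/\alpha+o(1)},\label{eq:window}
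\end{equation}
and put $\varepsilon=[\Theta\ln(1/v)]^{1/\alpha}$. Then, for small enough $T$ and uniformly in $L$,
\begin{align}
F(v,T)-F_c&\ge W\big((1-\delta)v\big)-(1+\delta)\varepsilon ,\label{eq:low}\\
F(v,T)-F_c&\le(1+\delta)W\big((1+\delta)v\big)-(1-\delta)\varepsilon .\label{eq:up}
\end{align}
Since $\delta$ is arbitrary, the two bounds match.

The condition on $q$ selects the critical region. The springs confine the system on the length $q^{-1/2}$, while the correlation length of a periodic system at distance $\varepsilon$ from threshold is $\xi\sim\varepsilon^{-1/2}$~\cite{narayanfisher}. The ratio of these lengths may be fixed, or may diverge more slowly than any power of $T$. Below we take $\delta$ small, write $\mathcal{L}=\ln(1/T)$, and call {\it negligible} a quantity smaller than every power of $T$. Constants $C$ do not depend on $T$ or $L$.

We first solve the noiseless problem, allowing any kernel with the above properties and site-dependent thresholds $b_j$ independent of the phases. We call {\it schedule} a motion
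\begin{equation}
a_j(t)=\phi_j+1+\lfloor vt-\theta_j\rfloor
\end{equation}
in which each site jumps exactly when $y_j$ reaches $a_j+b_j$. Along a schedule $y_j$ increases strictly. The schedule with $b_j=b$ is therefore the periodic $T=0$ sliding state~\cite{nopassing}, and it defines $F(v,0)$. The jump conditions read
\begin{align}
\Psi_j(\theta)&\equiv q\theta_j+\sum_l\int\rho_{jl}(s)\big(1+\lfloor\theta_j-\theta_l-vs\rfloor\big)ds\nonumber\\
&=\phi_j-\sum_lp_{jl}\phi_l+b_j .\label{eq:psi}
\end{align}

The Jacobian of $\Psi$ has off-diagonal entries $-g_{jl}(\theta_j-\theta_l)$, where $g_{jl}$ is the bounded density of $vs$ modulo $1$ under $\rho_{jl}$. Its rows sum to $q$. For small $\gamma>0$ the map $\theta\mapsto\theta-\gamma\Psi(\theta)$ is thus an order-preserving contraction in the maximum norm. Hence eq.~(\ref{eq:psi}) has a unique solution, which is Lipschitz and increasing in the right-hand side. Moreover, lowering $\Psi$ by at most $e$ raises each $\theta_j$ by at most $e/q$.

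Shifting $\theta$ by an integer vector shifts $\phi$ by the same vector, so $\theta\mapsto\phi$ is a bijection of the unit torus. The phases being uniform, $\theta$ modulo $1$ has density $\det(\partial\Psi/\partial\theta)/\det(1-p)$. By the matrix-forest theorem~\cite{chaiken},
\begin{equation}
\det\frac{\partial\Psi}{\partial\theta}=\sum_{\rm forests}q^{\#{\rm roots}}\prod_{j\to l}g_{jl}(\theta_j-\theta_l),
\end{equation}
where the sum runs over rooted spanning forests with edges directed towards the roots. The static counterpart of this argument is the tiling property of continuous sandpiles~\cite{gabrielov}.

The jump times can therefore be sampled as follows. Draw a forest with weight $q^{\#{\rm roots}}\prod p_{jl}$. Give each edge an independent delay of density $\rho_{jl}/p_{jl}$, and let $D_j$ be the sum of the delays from $j$ to its root. Then $\theta_j=\theta_{\rm root}+vD_j$ modulo $1$, with independent uniform values at the roots. By Wilson's algorithm~\cite{wilson}, the branch from $j$ to its root is the loop erasure of a walk with steps $p$, killed with probability $q$ at each step.

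This gives the force. Each $\theta_j$ is uniform modulo $1$, so
\begin{equation}
F=\frac qN\sum_j\langle\theta_j-\phi_j\rangle-\frac q2 .\label{eq:Ftheta}
\end{equation}
We sum eq.~(\ref{eq:psi}) over $j$ and symmetrize in $j$ and $l$. For almost every $s$,
\[
2+\lfloor x-vs\rfloor+\lfloor-x-vs\rfloor=1-\#\{n\in\mathbb{Z}:|x-n|<vs\}.
\]
With $x=\theta_j-\theta_l$, the last count has mean $2vs$ when $j$ and $l$ lie in different trees, which we write $j\not\sim l$. When they lie in the same tree we separate the term $n=0$. With $\bar b$ the site average of $b_j$, we obtain
\begin{equation}
F=F_c+(\bar b-b)+W(v),\qquad W=W_1+W_2,\label{eq:exact}
\end{equation}
where
\begin{align}
F_c&=b-\tfrac12+\tfrac12\sum_l\!\int\!\rho_{0l}(s)\,\big\langle 1_{0\sim l}\,1_{|D_0-D_l|<s}\big\rangle ds,\nonumber\\
W_1&=v\sum_l\int s\,\rho_{0l}(s)\,{\rm Prob}(0\not\sim l)\,ds,\label{eq:W1}\\
W_2&=\tfrac12\sum_l\!\int\!\rho_{0l}(s)\big\langle 1_{0\sim l}\,\mathcal{N}_{1/v}(D_0-D_l,s)\big\rangle ds,\label{eq:W2}
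\end{align}
and $\mathcal{N}_P(X,s)=\#\{n\ne0:|X-nP|<s\}$. By dominated convergence, $W\to0$ as $v\to0$.

We need three further properties. First, $\Psi$ decreases with $v$, so $W$ is nondecreasing.

Second, $F_c$ depends on the kernel only through $p$. Take kernels $\rho$ and $\rho'$ with the same $p$, at velocities $v$ and $v'$, with independent delays $s$ and $s'$. We have
\[
\lfloor x-v's'\rfloor-\lfloor x-vs\rfloor\ge-(1+v's')\,1_{v's'>vs},
\]
and the mean of the right-hand side vanishes as $v'\to0$. Thus $\Psi'\ge\Psi-o(1)$, and eq.~(\ref{eq:Ftheta}) gives $F_c'\le F_c+W(v)$. Letting $v\to0$ and exchanging the kernels proves the claim.

Third, for all $X$ and $s$, and $P_2/2\le P_1\le P_2$,
\begin{equation}
\int_{P_1}^{P_2}\mathcal{N}_P(X,s)\,dP\le6s .\label{eq:count}
\end{equation}
If $s>P_1/2$ this follows from $\mathcal{N}_P\le1+2s/P$. Otherwise each $n$ contributes at most $2s/|n|$. The contributing $n$ have the same sign and are within a factor $3$ of each other, so $\sum1/|n|<3$.

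We now prove eq.~(\ref{eq:low}) with a no-passing argument~\cite{nopassing}. Let $a^+$ be the schedule of velocity $(1-\delta)v$ and thresholds $b_j=b-\chi_j^*$, where
\begin{equation}
\chi_j^*=\max\Big(\varepsilon,\ \sup_{t\le0}\big[\chi_j(t)-\delta qv|t|\big]\Big).
\end{equation}
These thresholds depend on the noise only. Let $Y_j$ be the field (\ref{eq:y}) of this schedule. Being slower, $a^+$ lies ahead of the true motion $a$ in the remote past. As long as $a\le a^+$ and $t\le0$, we have $y_j\le Y_j-\delta qv|t|$, and hence
\[
y_j+\chi_j\le Y_j+\chi_j^*<a_j^++b .
\]
No site can be the first to overtake the schedule, so $a(0)\le a^+(0)$. Equation~(\ref{eq:exact}) yields
\begin{equation}
F(v,T)\ge F_c+W\big((1-\delta)v\big)-\langle\chi_0^*\rangle .
\end{equation}

For $x\ge\varepsilon$, the probability that $\chi_j$ exceeds $x$ during a unit interval is at most $\exp[-(1-o(1))x^\alpha/\Theta]$. This is immediate for hopping. In the Langevin case it is the Gaussian concentration of suprema~\cite{adler}, since the mean supremum over a unit interval is $O(\sqrt T)$. We sum over the unit intervals of the past, using $(x+x')^\alpha\ge x^\alpha+x'^\alpha$. The sum multiplies the bound by at most $1+C\Theta^{1/\alpha}/(\delta qv)=v^{-1+o(1)}$. Integrating over $x$ gives $\langle\chi_0^*\rangle=(1+o(1))\varepsilon$, which proves eq.~(\ref{eq:low}).

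For eq.~(\ref{eq:up}) we need a schedule that the thermal system can keep up with. It must leave time for a favorable fluctuation whenever a site barely reaches its threshold. We set
\begin{gather}
\Gamma=\mathcal{L}\varepsilon,\qquad\mu=\sum_l\min(p_{0l},\Gamma)\le C\Gamma\mathcal{L}^d,\nonumber\\
\lambda=\mathcal{L}\Big(1+\frac q\varepsilon+\frac\mu\varepsilon+\frac\mu q\Big),\qquad\tau=\frac1{\lambda^3v}.
\end{gather}
By eq.~(\ref{eq:window}), $\lambda=T^{o(1)}$ and $\tau=v^{-1+o(1)}$. Both $qv\tau$ and $\mu v\tau$ are $o(\varepsilon)$.

We call a delay $s$ {\it slow} if $R_{jl}(s)\le\Gamma$, and we replace every slow delay by $s+\tau$. The new kernel $\tilde\rho$ has the same $p$, hence the same $F_c$, and its integral is
\begin{equation}
\tilde R_{jl}(s)=[R_{jl}(s)-\Gamma]_++\min[R_{jl}(s-\tau),\Gamma],\label{eq:Rt}
\end{equation}
with $R=0$ for negative arguments. Note that $\tilde R\le R$.

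Put $\hat\chi_j(t)=\chi_j(t)+\delta qv|t|$. We call a site {\it good} if it satisfies two conditions:

(i) $\chi_j(t)>-\Gamma/2-\delta qv|t|/2$ for all $t\le0$.

(ii) Every past interval of length $\tau/4$ contains a stretch of duration $h$ on which $\hat\chi_j\ge(1-\delta/2)\varepsilon$. Here $h=2\Gamma/k$ for Langevin dynamics and $h=0$ for hopping.

A site fails to be good with negligible probability. Condition (i) is trivial for hopping, and follows from the Gaussian tail otherwise. It implies (ii) for $|t|>2\Gamma/(\delta qv)$, so we only need to check (ii) in polynomially many intervals of length $\tau/8$.

For hopping, the required kicks arrive at a rate of at least $v^{1-\delta/2}$, which exceeds $1/\tau$ by a power of $1/T$. For Langevin dynamics, sample $\chi_j$ at times spaced by $\mathcal{L}^2$. Each value is the sum of a part produced by the noise since the previous sample and a remainder of variance at most $\sigma^2e^{-2k\mathcal{L}^2}$. The first parts are independent, and each exceeds $(1-\delta/4)\varepsilon$ with probability at least $v^{1-\delta/4}$. There are $v^{-1+o(1)}$ trials per interval, so the probability that all fail is negligible. The remainders, and the variations of $\chi_j$ over a time $h$, which have variance at most $2Th$, stay below $\delta\varepsilon/8$ outside an event of negligible probability.

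Let $\tilde a$ be the schedule of kernel $\tilde\rho$ and velocity $v_+=(1+\delta)v$. Its thresholds are $b_j=b-(1-\delta)\varepsilon$ at good sites, and $b_j=b+\Gamma+\sup_{t\le0}[-\hat\chi_j]_+$ at the others. By the Cauchy-Schwarz inequality the latter contribute negligibly to $\langle\bar b\rangle$. We denote by $\tilde Y_j$ and $Y_j$ the fields (\ref{eq:y}) of this schedule, computed with $\tilde\rho$ and $\rho$ respectively. Both are increasing, and $Y_j\ge\tilde Y_j$.

We claim that $a\ge\tilde a$ up to time $0$. This is true in the remote past, since $\tilde a$ is faster. Suppose it is true before some $t^*\le0$. Then
\begin{equation}
y_j+\chi_j\ge Y_j+\hat\chi_j\qquad(t\le t^*).\label{eq:dom}
\end{equation}
Let $t_0\le t^*$ be the last scheduled jump of site $j$, from $w$ to $w+1$, so that $\tilde Y_j(t_0)=w+b_j$. For Langevin dynamics it suffices to show $y_j+\chi_j>w+b$ at $t^*$, because the ordering then extends beyond $t^*$ by continuity. For hopping, which is irreversible, it suffices to show this inequality at one time in $[t_0-\tau,t_0]$, when the site is already at least in the well $w$. At a site that is not good, eq.~(\ref{eq:dom}) gives the inequality throughout $[t_0,t^*]$. At a good site there are two cases.

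In the first case, some site $l$ has a scheduled jump at a time $t_0-s$ with $0\le s\le\tau$ and $R_{jl}(s)\ge\Gamma$. By eq.~(\ref{eq:Rt}), this jump alone gives $Y_j(t_0)\ge\tilde Y_j(t_0)+\Gamma$. With (i), $y_j+\chi_j\ge w+b-\varepsilon+\Gamma/2>w+b$ throughout $[t_0,t^*]$.

In the second case there is no such jump. The jumps of the last time $\tau$ then contribute nothing to $\tilde Y_j(t_0)$. Older jumps have delivered their full effect to $Y_j$ by the time $t_0-\tau/2$, up to a total error $Ce^{-\tau/C}$. The drive changes only by $qv_+\tau/2$ in between. Therefore
\begin{equation}
Y_j(t_0-\tau/2)\ge w+b-(1-\delta)\varepsilon-o(\varepsilon).
\end{equation}
By (ii), $y_j+\chi_j>w+b$ on a stretch $[t_1,t_1+h]$ contained in $[t_0-\tau/2,t_0-\tau/4]$. This settles the case of hopping.

For Langevin dynamics we must also exclude a return. While the site stays beyond $w$ after $t_1$, the true history dominates the schedule frozen at $t_0-\tau/2$ plus one jump of $j$ at $t_1$. Thus
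\[
y_j(t)+\chi_j(t)\ge Y_j(t_0-\tau/2)+R_{jj}(t-t_1)+\hat\chi_j(t).
\]
Since $\rho_{jj}\ge k/2$ at short times, $R_{jj}(h)\ge\Gamma$. For $t\ge t_1+h$ the right-hand side is then at least $w+b-\varepsilon+\Gamma/2$, so the site cannot return before or at $t^*$. The claim follows, and eq.~(\ref{eq:exact}) for the kernel $\tilde\rho$ gives
\begin{equation}
F(v,T)\le F_c+\tilde W(v_+)-(1-\delta)\varepsilon+o(\varepsilon).\label{eq:almost}
\end{equation}

It remains to show that the waiting times do not accumulate, {\it i.e.}, that $\tilde W$ is close to $W$. The two kernels generate the same forest, and their delays differ only on slow edges. At each step the walk of Wilson's algorithm is killed with probability $q$ and makes a slow step with probability $\mu$. Erasing loops only removes steps. A branch therefore carries $n$ or more slow edges with probability at most $[\mu/(\mu+q)]^n$. For $n\ge\lambda^2/4$ this is at most $e^{-\mathcal{L}^2/4}$. With $P_2=1/v_+$, we conclude that
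\begin{equation}
\big|(\tilde D_0-\tilde D_l)-(D_0-D_l)\big|\le P_2/\lambda\label{eq:shift}
\end{equation}
except with negligible probability. The slow edges on a branch thus use up only a vanishing fraction of one period.

We now integrate $\tilde W(1/P)$ over $P\in[P_1,P_2]$, with $P_1=(1-\delta)P_2$, and examine the terms.

The integrals of $\tilde W_1$ and $W_1$ differ by at most $\mu\tau$. In $\tilde W_2$, the slow values of the explicit variable $s$ of eq.~(\ref{eq:W2}) have total weight $\mu$. By eq.~(\ref{eq:count}) they contribute at most $C\mu\tau$, plus a negligible amount from the exponential tail of $\rho$. The event on which eq.~(\ref{eq:shift}) fails contributes negligibly, because $\mathcal{N}_P\le1+2s/P$.

In what remains, for each $n\ne0$, the set of $P$ with $|\tilde D_0-\tilde D_l-nP|<s$ is a translate, by at most $P_2/\lambda$, of the corresponding set without tildes. Since $\mu\tau=o(\varepsilon P_2)$,
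\[
\int_{P_1}^{P_2}\tilde W(1/P)\,dP\le\int_{P_1-P_2/\lambda}^{P_2+P_2/\lambda}W(1/P)\,dP+o(\varepsilon P_2).
\]
Both $W$ and $\tilde W$ are monotone, and $\lambda\to\infty$. Hence
\begin{equation}
\tilde W(v_+)\le(1+o(1))\,W\big((1+2\delta)v_+\big)+o(\varepsilon).
\end{equation}
Inserting this in eq.~(\ref{eq:almost}) and renaming $\delta$ proves eq.~(\ref{eq:up}).

We turn to the thermal exponent, taking $L\ge1/q$ from now on. The term $W_1$ has a simple meaning,
\begin{equation}
W_1=qv\,\langle D_0\rangle .\label{eq:W1D}
\end{equation}
To see this, let $n_j$ be the number of sites whose branch passes through $j$, including $j$ itself. Cutting an edge $j\to l$ makes $j$ a root and multiplies the weight by $q/p_{jl}$. All choices of the root of a tree have equal weight, so
\[
q\langle1_{j\to l}\,n_j\rangle=p_{jl}\langle1_{j\,{\rm root}}\,1_{j\not\sim l}\,n_j\rangle=p_{jl}\,{\rm Prob}(j\not\sim l).
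\]
Multiplying by the mean delay of the edge and summing over $j$ and $l$ gives eq.~(\ref{eq:W1D}).

Suppose that the branches have growth exponent $z$, in the following sense: for every $\omega>0$,
\begin{equation}
\langle D_0\rangle=q^{-z/2+o(1)},\quad{\rm Prob}\big(D_0>q^{-z/2-\omega}\big)\ \text{is negligible}.\label{eq:z}
\end{equation}
Take $v=T^A$. If $A<z/(2\alpha)$, eq.~(\ref{eq:W1D}) gives $W\gg\varepsilon$. If $A>z/(2\alpha)$, it gives $W_1=o(\varepsilon)$. In that case $W_2$ is negligible, since it requires $D_0+D_l+s>1/v$. By eqs.~(\ref{eq:low}) and (\ref{eq:up}), $F(T^A,T)-F_c$ is positive in the first case and negative in the second. The velocity at threshold is thus $T^{\psi+o(1)}$, with
\begin{equation}
\psi=\frac z{2\alpha}.
\end{equation}

For hopping in $d=2$ we can prove eq.~(\ref{eq:z}) with $z=5/4$. Let $M_\Omega$ be the length of the loop erasure of a simple random walk stopped on leaving a set $\Omega$, and let $E_n$ be its mean for a disk of radius $n$ centered at the starting point. Kenyon~\cite{kenyon} proved $E_n=n^{5/4+o(1)}$. Barlow and Masson~\cite{barlow} proved two tail bounds. If $\Omega$ is simply connected and all its points are within distance $n$ of its complement, then ${\rm Prob}(M_\Omega>rE_n)\le2e^{-r/C}$. If $\Omega$ contains the disk of radius $n$, then ${\rm Prob}(M_\Omega<E_n/r)\le Ce^{-\sqrt r/C}$.

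Outside a negligible event, the killed walk stays in the disk $B$ of radius $q^{-1/2-\omega}$, so the periodic boundary plays no role. Conditioning a site $x$ to be a root makes it absorbing in Wilson's algorithm. The probability that the branch of $0$ is a given path to $x$ is therefore at most the probability that the killed walk reaches $x$ with this loop erasure. We sum this bound over the polynomially many $x\in B$.

With probability bounded below, the root lies farther than $q^{-1/2}$ from $0$. For such $x$, the second tail bound with $\Omega=\mathbb{Z}^2\setminus\{x\}$ makes lengths below $q^{-5/8+\omega}$ negligible.

For the opposite bound, consider the uniform spanning tree of $B$ with wired boundary, and run Wilson's algorithm rooted at $x$. The loop erasure of a walk that reaches $x$ inside $B$ is then the path from $0$ to $x$ in this tree. It is no longer than the paths from $0$ and from $x$ to the boundary put together. The first tail bound makes lengths above $q^{-5/8-2\omega}$ negligible. Delays are uniform in $[0,1]$ and $\omega$ is arbitrary, so eq.~(\ref{eq:z}) follows. For hopping in two dimensions we thus obtain
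\begin{equation}
\psi=\frac5{8\alpha},
\end{equation}
that is, $5/12$ for smooth wells and $5/16$ for parabolic ones.

For Langevin dynamics the steps $p$ have exponential tails. The value $z=5/4$ is established for symmetric walks with bounded steps~\cite{masson}, so $\psi=5/16$ in $d=2$ rests here on the universality of eq.~(\ref{eq:z}), which we do not prove.

In $d\ge5$ no such input is needed. Two independent killed walks from $0$ and $l\ne0$ meet on average $(2kG+k^2G^2)_{0l}$ times, with $G=(m^2-c\nabla^2)^{-1}$. This is at most $C|l|^{4-d}$ uniformly in $m$, and is below $1/2$ for some fixed $l$. By Wilson's algorithm ${\rm Prob}(0\not\sim l)\ge1/2$, and so $W\ge v/C$. Monotonicity and eq.~(\ref{eq:count}) give $W\le Cv$. The Langevin velocity at threshold is then $\sqrt{T\ln(1/T)}$ up to constant factors.

Whenever $\psi$ is determined as above, the whole rounded curve follows. Define
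\begin{equation}
\varepsilon_T=\big[\psi\,\Theta\ln(1/T)\big]^{1/\alpha},\qquad F=F_c+x\,\varepsilon_T ,
\end{equation}
and keep $x$ fixed, with $v$ in the range (\ref{eq:window}). If $x>-1$, the estimates of $W$ force $v=T^{\psi+o(1)}$, so that $\varepsilon=(1+o(1))\varepsilon_T$. Equations~(\ref{eq:low}) and (\ref{eq:up}) then become
\begin{equation}
v(F,T)=(1+o(1))\;v\big(F+(1+o(1))\varepsilon_T,\,0\big).\label{eq:pure}
\end{equation}
If $x<-1$, then $W=o(\varepsilon)$ and
\begin{equation}
v=\exp\Big[-(1+o(1))\frac{(F_c-F)^\alpha}\Theta\Big]=T^{\psi|x|^\alpha+o(1)}.\label{eq:arr}
\end{equation}
The scaling function is thus the $T=0$ one, translated by one unit in $x$. It vanishes identically for $x<-1$, where an Arrhenius law with no power-law prefactor takes over.

The same bounds control the geometry. Let $a^0$ be the $T=0$ state of the same sample at velocity $(1-\delta)v$, with the drive advanced by $\varepsilon/q$. It is the schedule with $b_j=b-\varepsilon$. At $t=0$, both $a$ and $a^0$ lie below $a^+$, and their mean distances to $a^+$ are given by eqs.~(\ref{eq:exact}) and (\ref{eq:up}). Therefore
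\begin{align}
q\,\langle|a_j-a_j^0|\rangle\le{}&(1+\delta)W\big((1+\delta)v\big)\nonumber\\
&-W\big((1-\delta)v\big)+2\delta\varepsilon .\label{eq:geo}
\end{align}
Keep $q/\varepsilon$ fixed. By monotonicity, the function $r\mapsto W(rv)/\varepsilon$ converges along subsequences, and its limit is continuous at all but countably many points. If the limit is finite and continuous at $r=1$, eq.~(\ref{eq:geo}) shows that the fraction of sites with $a_j\ne a_j^0$ vanishes as $T\to0$ and then $\delta\to0$. At equal velocity the two systems occupy the same wells.

Let us compare these results with earlier work. The relation $\psi=\beta/\alpha$ is due to Middleton~\cite{middleton}, whose argument assumes that hops are fast compared with the avalanches they trigger. Equation~(\ref{eq:shift}) justifies this assumption for all hops faster than a slowly vanishing fraction of the period. His simulations with a smooth potential in $d=2$ gave $\psi=0.40\pm0.04$, in agreement with $5/12$. The identification of the dynamic exponent of charge density waves with that of loop-erased walks, which implies $\beta=z/2$, comes from the sandpile mapping of Narayan and Middleton~\cite{narayanmiddleton} and from field theory~\cite{flw,wiese}.

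The scaling forms of refs.~\cite{fisher,middleton,bkg} use a pure power of $T$ as the force scale. They do not hold here, since the scale $\varepsilon_T$ contains a logarithm. That such logarithms arise was recognized in refs.~\cite{purrello,koltonjagla}, and a thermal shift of the depinning point is also found for independent strong pins~\cite{buchacek}. Equations~(\ref{eq:pure}) and (\ref{eq:arr}) establish the shift in the collective critical regime, with its exact constant. Equation~(\ref{eq:geo}) gives a microscopic form, for periodic systems, to the equivalence of geometries observed in ref.~\cite{bkg}. Finally, $\psi$ depends on $\alpha$ while the $T=0$ hopping dynamics does not. No relation expressing $\psi$ through $T=0$ exponents alone, such as the hyperscaling relation discussed in ref.~\cite{bkg}, can therefore hold in this class.

Our derivation has two limits. It keeps the confinement length within a subpolynomial factor of $\xi$, and does not treat the limit $m\to0$ at fixed $T$. It also uses periodicity, through the uniform law of the phases, to make the forest independent of the delays. We have no substitute for this step for a string in a non-periodic medium, so we do not determine the exponent measured in ref.~\cite{bkg}. The systems to which the results apply directly are pinned periodic structures such as charge density waves. For those, eq.~(\ref{eq:pure}) can be tested without fitting $\psi$: low-temperature characteristics in the critical region should superpose under a translation of the force.

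In conclusion, we have proved matching bounds on the force-velocity curve of a randomly pinned periodic system near depinning. Temperature lowers the force by $[\Theta\ln(1/v)]^{1/\alpha}$ and, to leading order, has no other effect. This determines the amplitude and the scaling function of the rounding, relates the thermal and $T=0$ configurations, and yields the exact exponent $\psi=5/(8\alpha)$ for Arrhenius hopping in two dimensions.

\end{document}
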